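\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\stack}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}}
\newcommand{\sstack}[2]{\left[\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
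\numberwithin{equation}{section}

\title{Equidistribution of lattice orbits in the space of rank $2$ sublattices
of $\R^3$ by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bersudsky and Xing, which determines how
the orbit of any point under any lattice $\Ga\le\SL(3,\R)$ is distributed, along
norm balls, in the space $X_{2,3}$ of oriented unimodular $2$-lattices in
$\R^3$. The point $x_0.\ga$ depends only on the rescaled matrix $\ga/T$, and
this dependence extends continuously to almost every matrix of rank two. It is
therefore enough to know the distribution of the matrices $\ga/T$, which we
derive from the mixing of one diagonal flow by dominated convergence. The mixing
is proved as well. The argument needs no duality principle, no volume estimates
for skewed balls, and no measure classification or linearisation.
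\end{abstract}

\section{Introduction}

\subsection{The set-up and the main result}

This paper concerns the action of a lattice $\Ga$ in $G:=\SL(3,\R)$ on rank two
discrete subgroups of $\R^3$, taken up to scaling. Random walks on this space
were studied by Sargent and Shapira \cite{SS}, and the limit of averages over
norm balls was found by Bersudsky and Xing \cite{BX1}. Our purpose is to prove
the latter result by simpler means.

Vectors are rows, $\|\cdot\|$ is the Euclidean norm on vectors and the
Hilbert--Schmidt norm on matrices and linear maps, and $K:=\SO(3,\R)$. A
\emph{$2$-lattice} is a discrete subgroup $\La\subset\R^3$ of rank two, and
$\cov(\La)$ is its covolume in the plane it spans. The group $G$ acts
transitively from the right on
\[
X_{2,3}:=\{(\La,w):\ \cov(\La)=1,\ w\in\Sph^2,\ w\perp\La\}
\]
by
\[
(\La,w).g:=\left(\frac{\La g}{\sqrt{\cov(\La g)}},\
\frac{w\,{}^tg^{-1}}{\|w\,{}^tg^{-1}\|}\right).
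\]
The normal vector $w$ orients the plane of $\La$.

We now describe the limit measure. For $x_0=(\La_0,w_0)$ and $x=(\La,w)$, put
\begin{equation}\label{eq:Psi}
\Psi_{x_0}(x):=\sum_{L}\frac1{\|L\|^4},
\end{equation}
where $L$ runs over the orientation-preserving linear maps from the plane of
$\La_0$ to the plane of $\La$ that carry $\La_0$ onto $\La$. Equivalently, $L$
sends a fixed positively oriented basis of $\La_0$ to a varying positively
oriented basis of $\La$. Rotating $x_0$ or $x$ does not change \eqref{eq:Psi}.

The fiber of $(\La,w)\mapsto w$ over $e_3=(0,0,1)$ is
$X_2:=\SL(2,\Z)\backslash\SL(2,\R)$. Let $\mu_{x_0,e_3}$ be the probability
measure on this fiber whose density with respect to the invariant measure is
proportional to $\Psi_{x_0}$. (The proof will show that $\Psi_{x_0}$ is
integrable.) Let $\mu_{x_0,w}$ be its image under any rotation taking $e_3$ to
$w$, and set
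\[
\tilde\nu_{x_0}:=\int_{\Sph^2}\mu_{x_0,w}\,dw,
\]
where $dw$ is the uniform probability measure. Finally, let
$\Ga_T:=\{\ga\in\Ga:\|\ga\|\le T\}$.

\begin{theorem}[Bersudsky--Xing]\label{thm:main}
For every lattice $\Ga\le G$, every $x_0\in X_{2,3}$ and every bounded
continuous $f:X_{2,3}\to\R$,
\[
\lim_{T\to\infty}\frac1{\#\Ga_T}\sum_{\ga\in\Ga_T}f(x_0.\ga)
=\int_{X_{2,3}}f\,d\tilde\nu_{x_0}.
\]
\end{theorem}

\begin{remark}\label{rem:orientation}
In \cite{BX1} the density is printed as a sum over all bases of $\La$, of either
orientation. The computation in Section~5 of that paper gives a sum over
$\SL(2,\Z)$, which is \eqref{eq:Psi}; the group $\GL(2,\Z)$ enters only when
this sum is rewritten at the end. The orientation condition is necessary.
Appendix~\ref{app} shows that without it the statement holds only when $\La_0$
has a mirror symmetry.
\end{remark}

\subsection{Connection to earlier work}

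The proof in \cite{BX1} writes $X_{2,3}=H\backslash G$ and uses the duality
principle of Gorodnik and Weiss \cite{GW}. This requires volume asymptotics for
skewed balls in $H$, summed over the infinitely many components of $H$. It also
requires an equidistribution theorem for these balls on $G/\Ga$, obtained from
Ratner's measure classification and Shah's theorems on polynomial trajectories.
The extension to rank $m$ in $\R^{m+1}$ in \cite{BX2} goes through duality as
well. Actions of smaller groups on such spaces are treated in \cite{BS,BKL}.

We never use the subgroup $H$. The homothety class of $\La_0M$ makes sense for
every $3\times3$ matrix $M$ that is injective on the plane of $\La_0$, whether
or not $M$ is invertible. It is continuous in $M$ and unchanged by scaling $M$.
Thus the sum in Theorem~\ref{thm:main} is the sum of \emph{one fixed function}
over the matrices $\ga/T$. This reduction, which we have not found in the
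literature on $X_{2,3}$, is the point of the paper. It is similar in spirit to
the use of proximality by Gorodnik and Maucourant \cite{GM} for orbits on the
Furstenberg boundary.

\subsection{An equidistribution theorem in the space of matrices}

Let $\M$ be the space of real $3\times3$ matrices, and let
$D_R:=\{M\in\M:\|M\|\le R\}$. Let $\B$ be the set of $2\times3$ matrices of rank
two, with Lebesgue measure $dB$. Define a measure $\omega$ on $\M$, carried by
the matrices of rank two, by
\begin{equation}\label{eq:omega}
\omega(F):=\int_{\B}\int_{\R^2}F\left(\stack{B}{vB}\right)dv\,dB .
\end{equation}
Let $V$ be the volume of $G/\Ga$ for the Haar measure of Lemma~\ref{lem:haar}.

\begin{theorem}\label{thm:matrices}
Let $F:\M\to\R$ be a bounded Borel function with bounded support, continuous at
$\omega$-almost every point. Then
\[
\omega_T(F):=\frac{V}{T^6}\sum_{\ga\in\Ga}F(\ga/T)\longrightarrow\omega(F)
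\qquad\text{as }T\to\infty.
\]
\end{theorem}

This is a special case of a theorem of Maucourant \cite{Mau}, which covers linear
representations of semisimple groups in general. We do not rely on that theorem,
since the case at hand has a short direct proof. Counting by smoothing and mixing
is the method of Margulis and of Eskin and McMullen \cite{EM}; see also
\cite{DRS}.

\subsection{Structure of the paper}

Section~\ref{sec:haar} contains two computations of measures, and
Section~\ref{sec:mixing} proves the mixing that we need.
Theorem~\ref{thm:matrices} is proved in Section~\ref{sec:matrices} and
Theorem~\ref{thm:main} in Section~\ref{sec:main}. Only textbook measure theory
and Hilbert space theory, including the basic properties of invariant measures,
are assumed. The appendix serves only to justify Remark~\ref{rem:orientation}.

\section{The Haar measure of $G$ and the measure $\omega$}\label{sec:haar}

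For $B\in\B$ with rows $b_1,b_2$, put $n(B):=b_1\times b_2$ and
$\cov(B):=\|n(B)\|$. For $v\in\R^2$ and $T>0$, define the following elements
of $G$:
\[
\hat B:=\stack{B}{n(B)/\cov(B)^2},\qquad
u_v:=\begin{bmatrix}I_2&0\\ v&1\end{bmatrix},\qquad
a_T:=\begin{bmatrix}TI_2&0\\ 0&T^{-2}\end{bmatrix}.
\]

\begin{lemma}\label{lem:haar}
Each element of $G$ is uniquely of the form $u_v\hat B$, and $dg:=dv\,dB$ is a
Haar measure. For integrable $\psi$ and $T>0$,
\begin{equation}\label{eq:scale}
\frac1{T^6}\int_G\psi(g)\,dg=\int_\B\int_{\R^2}\psi(u_va_T\hat B)\,dv\,dB .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $B$ consists of the first two rows. The condition $\det=1$ fixes the
component of the third row along $n(B)$, and the rest of that row is $vB$ for a
unique $v$.

Fix $g\in G$. The first two rows of $\hat Bg$ are $Bg$, so
$\hat Bg=u_{s(B)}\widehat{Bg}$ for some $s(B)\in\R^2$. Right multiplication by
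$g$ is therefore the map $(v,B)\mapsto(v+s(B),Bg)$, which preserves $dv\,dB$.
Since $G$ is unimodular, the measure is also left invariant. For
\eqref{eq:scale}, replace $B$ by $TB$ and use $\widehat{TB}=a_T\hat B$.
\end{proof}

The link between $dg$ and $\omega$ is the identity
\begin{equation}\label{eq:limit}
\frac1T\,u_va_T\hat B=\stack{B}{vB+T^{-3}n(B)/\cov(B)^2}.
\end{equation}
As $T\to\infty$ this matrix tends to $\sstack{B}{vB}$. Since $n(B)\perp vB$, its
norm is always at least that of $\sstack{B}{vB}$.

Let $E:=[\,I_2\ \ 0\,]\in\B$, so that $EM$ consists of the first two rows of $M$.
Let $dh$ be a Haar measure on $\SL(2,\R)$, and let $dk$ be the Haar probability
measure on $K$.

\begin{lemma}\label{lem:omega}
We have $\omega(D_R)=R^6\omega(D_1)<\infty$ for all $R>0$. Moreover, there is
$c>0$ such that, for every bounded Borel function $\psi$ on $\B$ that is
invariant under positive scalars,
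\begin{equation}\label{eq:density}
\int_{D_1}\psi(EM)\,d\omega(M)
=c\int_K\int_{\SL(2,\R)}\frac{\psi(hEk)}{\|h\|^4}\,dh\,dk .
\end{equation}
\end{lemma}

\begin{proof}
The scaling law is clear from \eqref{eq:omega}. The ellipse
$\{v:\|vB\|^2\le1-\|B\|^2\}$ has area $\pi(1-\|B\|^2)/\cov(B)$, so the left side
of \eqref{eq:density} equals
\begin{equation}\label{eq:ellipse}
\pi\int_{\|B\|\le1}\psi(B)\,\frac{1-\|B\|^2}{\cov(B)}\,dB .
\end{equation}
Here $\cov(B)=\|b_1\|\,\|b_2'\|$, where $b_2'$ is the projection of $b_2$ to the
plane $b_1^\perp$. The function $1/\|\cdot\|$ is locally integrable on $\R^3$ and
on $\R^2$, so the integral converges. In particular $\omega(D_1)<\infty$.

The group $\R_{>0}\times\SL(2,\R)\times K$ acts transitively on $\B$ by
$B\mapsto rhBk^{-1}$. The stabilizer of $E$ is compact, and the measure
$\cov(B)^{-3}dB$ is invariant. By uniqueness of the invariant measure,
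$\cov(B)^{-3}dB$ is a constant multiple $c_1$ of the image of
$r^{-1}dr\,dh\,dk$ under $(r,h,k)\mapsto B=rhEk$. In these coordinates
$\cov(B)=r^2$ and $\|B\|=r\|h\|$, so $dB/\cov(B)=c_1r^3\,dr\,dh\,dk$. Substitute
this in \eqref{eq:ellipse} and use
\[
\int_0^{1/\|h\|}\bigl(1-r^2\|h\|^2\bigr)\,r^3\,dr=\frac1{12\|h\|^4}.
\qedhere
\]
\end{proof}

\section{Mixing of the diagonal flow}\label{sec:mixing}

Let $\tau$ be the representation $(\tau(g)\xi)(z):=\xi(g^{-1}z)$ of $G$ on the
real Hilbert space $L^2(G/\Ga)$. The next lemma is a classical case of the
Howe--Moore theorem \cite{HM}. Its proof by weak operator limits is also known
(compare \cite{EN,Cio}), and we include it for completeness.

\begin{lemma}\label{lem:mixing}
For $\xi,\eta\in L^2(G/\Ga)$ we have
$\langle\tau(a_T)\xi,\eta\rangle\to\frac1V\int\xi\int\eta$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Restrict $\tau$ to the functions of mean zero, among which only $0$ is fixed by
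$G$. The operators of norm at most one form a sequentially compact set in the
weak operator topology. So it suffices to show that every weak limit $Q$ of a
sequence $\tau(a_{T_j})$, with $T_j\to\infty$, is zero.

For $v\in\R^2$ we have
\[
a_Tu_v=u_{v/T^3}\,a_T,\qquad {}^tu_v\,a_T=a_T\,{}^tu_{v/T^3}.
\]
Since $\tau$ is strongly continuous, passing to the limit gives $Q\tau(u_v)=Q$
and $\tau({}^tu_v)Q=Q$. Hence every $u_v$ fixes the range of $Q^*$ pointwise, and
every ${}^tu_v$ fixes the range of $Q$ pointwise.

The $a_T$ commute with one another, so $Q$ commutes with each
$\tau(a_{T_j})^*$, and therefore with their weak limit $Q^*$. Thus the range of
$Q^*Q=QQ^*$ is fixed pointwise by all $u_v$ and all ${}^tu_v$. These matrices
generate $G$, because together with their commutators they include all elementary
matrices. So $Q^*Q=0$, that is, $Q=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:matrices}: the rescaled lattice}
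\label{sec:matrices}

It suffices to treat $F\in C_c(\M)$. The general case then follows from the
portmanteau theorem, applied after multiplying $\omega_T$ and $\omega$ by a
continuous cut-off equal to $1$ on the support of $F$.

Let $F\in C_c(\M)$ be supported in $D_R$. Take $\phi\in C_c(G)$ with $\phi\ge0$
and $\int\phi=1$, supported where $g$ and $g^{-1}$ have operator norm at most
$2$. Define the smoothed function
\[
F_\phi(M):=\int_G\int_GF(g_1Mg_2^{-1})\,\phi(g_1)\phi(g_2)\,dg_1\,dg_2 .
\]
We first show that
\begin{equation}\label{eq:smooth}
\omega_T(F_\phi)\longrightarrow\omega(F).
\end{equation}

The function $\Phi(g\Ga):=\sum_{\ga\in\Ga}\phi(g\ga)$ lies in $C_c(G/\Ga)$ and
has integral $1$. Unfolding gives
\[
C(g):=\langle\tau(g)\Phi,\Phi\rangle=\int_{G/\Ga}\Phi(gz)\Phi(z)\,dz
=\sum_{\ga\in\Ga}\int_G\phi(gg_2\ga^{-1})\,\phi(g_2)\,dg_2 .
\]
Multiply by $F(g/T)$, integrate over $g$, and substitute $g=g_1\ga g_2^{-1}$ in
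the term indexed by $\ga$. This gives
$\int_GF(g/T)\,C(g)\,dg=\sum_{\ga}F_\phi(\ga/T)$. By \eqref{eq:scale},
\[
\omega_T(F_\phi)
=V\int_\B\int_{\R^2}F\Bigl(\frac1Tu_va_T\hat B\Bigr)\,
\bigl\langle\tau(a_T)\tau(\hat B)\Phi,\ \tau(u_{-v})\Phi\bigr\rangle\,dv\,dB .
\]
For fixed $(v,B)$, the first factor tends to $F\left(\sstack{B}{vB}\right)$ by
\eqref{eq:limit}, and the second tends to $1/V$ by Lemma~\ref{lem:mixing}. The
integrand is bounded by $\sup|F|\cdot\langle\Phi,\Phi\rangle$. By the norm
comparison following \eqref{eq:limit}, it vanishes unless
$\sstack{B}{vB}\in D_R$, and this set of pairs $(v,B)$ has measure
$\omega(D_R)<\infty$. Dominated convergence proves \eqref{eq:smooth}.

It remains to remove the smoothing. For $g_1,g_2$ in the support of $\phi$,
\[
\tfrac14\|M\|\le\|g_1Mg_2^{-1}\|\le4\|M\| .
\]
Fix a non-negative $F'\in C_c(\M)$ equal to $1$ on $D_{16R}$. Then $F'_\phi=1$ on
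$D_{4R}$, so \eqref{eq:smooth} applied to $F'$ gives
$\limsup_T\omega_T(D_{4R})\le\omega(F')$. Since $F-F_\phi$ vanishes outside
$D_{4R}$, \eqref{eq:smooth} applied to $F$ now gives
\[
\limsup_{T\to\infty}|\omega_T(F)-\omega(F)|\le\omega(F')\,\sup|F-F_\phi| .
\]
By uniform continuity of $F$, the right side tends to $0$ as the support of
$\phi$ shrinks to the identity. \qed

\section{Proof of Theorem \ref{thm:main}: the limiting measure on $X_{2,3}$}
\label{sec:main}

For $B\in\B$, put
\[
[B]:=\left(\frac{\Z^2B}{\sqrt{\cov(B)}},\ \frac{n(B)}{\cov(B)}\right)\in X_{2,3}.
\]
Since $n(Bg)=n(B)\,{}^tg^{-1}$ for $g\in G$, we have
\begin{equation}\label{eq:equivariance}
[B].g=[Bg]\quad(g\in G),\qquad [rB]=[B]\quad(r>0).
\end{equation}
The map $B\mapsto[B]=[E].\hat B$ is continuous.

We may assume that $w_0=e_3$. Indeed, for $\rho\in K$ we have
$x_0.\ga=(x_0.\rho).(\rho^{-1}\ga\rho).\rho^{-1}$ and
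$\|\rho^{-1}\ga\rho\|=\|\ga\|$, and the measure
$\tilde\nu_{x_0}=\tilde\nu_{x_0.\rho}$ is $K$-invariant. So we can replace $x_0$
by $x_0.\rho$ and $\Ga$ by $\rho^{-1}\Ga\rho$. Then $x_0=[AE]$ for some
$A\in\SL(2,\R)$.

Given a bounded continuous $f$, define
\[
F(M):=\begin{cases}
f([AEM])&\text{if $\|M\|\le1$ and $EM$ has rank two},\\
0&\text{otherwise}.
\end{cases}
\]
By \eqref{eq:equivariance}, $F(\ga/T)$ equals $f(x_0.\ga)$ for $\ga\in\Ga_T$, and
it vanishes for all other $\ga\in\Ga$. The function $F$ is continuous except
where $EM$ has rank less than two or $\|M\|=1$. The first set is $\omega$-null by
\eqref{eq:omega}. The second is $\omega$-null because
$\omega(D_R)=R^6\omega(D_1)$ is continuous in $R$.

Apply Theorem~\ref{thm:matrices}, then \eqref{eq:density} with
$\psi(B)=f([AB])$, and replace $h$ by $A^{-1}h$. We obtain
\begin{equation}\label{eq:asymptotic}
\frac V{T^6}\sum_{\ga\in\Ga_T}f(x_0.\ga)\longrightarrow c\,I(f),\qquad
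I(f):=\int_K\int_{\SL(2,\R)}\frac{f([hE].k)}{\|A^{-1}h\|^4}\,dh\,dk .
\end{equation}
For $f=1$ the limit is $\omega(D_1)$, which is positive and finite. Dividing by
this case, we see that the averages in Theorem~\ref{thm:main} converge to
$I(f)/I(1)$.

It remains to recognize this limit. Identify $e_3^\perp$ with $\R^2$. The
orientation-preserving linear maps that carry $\Z^2A$ onto $\Z^2h$ are the
matrices $A^{-1}qh$ with $q\in\SL(2,\Z)$. Hence
\begin{equation}\label{eq:Psi-matrix}
\Psi_{x_0}([hE])=\sum_{q\in\SL(2,\Z)}\frac1{\|A^{-1}qh\|^4}.
\end{equation}
Since $[qhE]=[hE]$, folding the inner integral in \eqref{eq:asymptotic} onto
$X_2$ gives
\[
I(f)=\int_K\int_{X_2}f([hE].k)\,\Psi_{x_0}([hE])\,dh\,dk .
\]
Taking $f=1$ shows that $\Psi_{x_0}$ has integral $I(1)<\infty$ over $X_2$. So
the last inner integral equals $I(1)\,\mu_{x_0,e_3k}(f)$. As $e_3k$ is uniformly
distributed on $\Sph^2$, we conclude that $I(f)/I(1)=\tilde\nu_{x_0}(f)$. \qed

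\begin{remark}
The convergence holds equally when $\Ga_T$ is defined by an arbitrary norm $N$ on
$\M$. Replace the condition $\|M\|\le1$ in the definition of $F$ by $N(M)\le1$.
The set $\{N=1\}$ is again $\omega$-null by scaling, so
Theorem~\ref{thm:matrices} applies. For $x_0=[AE]$, the limit is the image under
$M\mapsto[AEM]$ of the normalized restriction of $\omega$ to $\{N\le1\}$. Other
starting points reduce to this case by conjugating $\Ga$ and $N$ by a rotation.
\end{remark}

\begin{appendices}

\section{The role of orientation}\label{app}

Write $\bar x_0:=(\La_0,-w_0)$. Summing over the bases of both orientations
replaces $\Psi_{x_0}$ by $\Psi_{x_0}+\Psi_{\bar x_0}$. Both summands have integral
$I(1)=\int_{\SL(2,\R)}\|h\|^{-4}dh$ over $X_2$, so the resulting probability
measure is $\frac12(\tilde\nu_{x_0}+\tilde\nu_{\bar x_0})$. By the next
proposition, this equals $\tilde\nu_{x_0}$ exactly when $\bar x_0\in x_0.K$, that
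is, when a reflection of the plane of $\La_0$ preserves $\La_0$.

\begin{proposition}
We have $\tilde\nu_{x_0}=\tilde\nu_{x_1}$ if and only if $x_1\in x_0.K$.
\end{proposition}

\begin{proof}
Rotating $x_0$ does not change $\tilde\nu_{x_0}$, which gives one direction. For
the other, we may assume that $x_i=[A_iE]$ with $A_i\in\SL(2,\R)$. Equality of
the measures gives $\Psi_{x_0}=\Psi_{x_1}<\infty$ almost everywhere on $X_2$. For
$h$ in a compact set, the terms of \eqref{eq:Psi-matrix} are comparable to
$\|q\|^{-4}$. So both series converge locally uniformly, and they agree
everywhere.

For $q\in\SL(2,\Z)$, put $P_{i,q}:={}^t(A_i^{-1}q)(A_i^{-1}q)$. Let $\sigma_i$ be
the measure on symmetric $2\times2$ matrices obtained by summing, over $q$, the
images of the measure $t\,dt$ on $(0,\infty)$ under $t\mapsto tP_{i,q}$. Every
positive definite matrix has the form $S=s\,h\,{}^th$ with $s>0$ and
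$h\in\SL(2,\R)$, and then
\[
\int e^{-\tr(YS)}\,d\sigma_i(Y)=\sum_q\frac1{\tr(P_{i,q}S)^2}
=s^{-2}\,\Psi_{x_i}([hE]).
\]
Two positive measures whose Laplace transforms are finite and equal on a
non-empty open set coincide, so $\sigma_0=\sigma_1$. The ray through $P_{1,I_2}$
has positive $\sigma_1$-measure, so it is one of the rays that carry $\sigma_0$.
All the $P_{i,q}$ have determinant one, and hence $P_{1,I_2}=P_{0,q}$ for some
$q$. This means that $A_1\in q^{-1}A_0\,\SO(2,\R)$, so $x_1\in x_0.K$.
\end{proof}

\end{appendices}

\end{document}
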